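\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}

\title{RADIATIVE RETURN WITHOUT THE FSR BACKGROUND:\\
AN EXACT PROJECTION AND ITS COST}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tagged photons from final-state radiation are a leading order background to
the measurement of $R(s)$ through the radiative return. They are normally
subtracted with a hadronic model, since the known model-independent projectors
fail in the presence of additional radiation. It is shown here that a simple
event weight, an angular projector times the fourth power of a Doppler factor,
cancels this background exactly. The cancellation holds for any hadronic
amplitude and to all orders in the unobserved radiation from the beams and from
the hadrons, and the weight can be confined to a limited detector acceptance.
Of the initial--final interference only a charge-even term of relative order
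$\alpha$ survives. The weighted signal is obtained in closed form to all orders
in the leading logarithms, and the weights of least variance are given.
\end{abstract}

The cross section for electron--positron annihilation into hadrons at low
energy is an input to two precision tests of the Standard Model, the running of
the electromagnetic coupling and the anomalous magnetic moment of the muon. It
enters both through dispersion integrals, for instance
\begin{equation}
a_\mu^{\rm had,LO}=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2
\int_{4m_\pi^2}^\infty\frac{ds}{s^2}\,\hat K(s)\,R(s)~.
\end{equation}
The measurements of the dominant two-pion channel are in tension with one
another~\cite{Aliberti,Pavia}. Several of them use the radiative
return~\cite{Zerwas,Binner}, in which a hard photon from initial-state
radiation (ISR) lowers the energy of the annihilation. The same final state is
produced, at the same order in $\alpha$, by final-state radiation (FSR), whose
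amplitude depends on hadronic dynamics.

The remedies reviewed in~\cite{Rodrigo} are to suppress FSR by cuts and to test
a model for the rest, within the event generator PHOKHARA~\cite{Czyz}. The
calculations have since been completed at next-to-leading order (NLO) for
point-like pions~\cite{Campanario} and matched to a parton
shower~\cite{Budassi}. Most recently the pion structure has been included
through vector meson dominance~\cite{GVMD} and dispersion
relations~\cite{Pavia,Fang}. In all of them the FSR background is computed from
a model.

Model-independent methods are known at leading order (LO). Binner, K\"uhn and
Melnikov~\cite{Binner} observed that FSR photons are then distributed as
$A+B\cos^2\theta$, and proposed to remove them with projectors, setting the
additional radiation aside. The corresponding fit was studied in~\cite{Czyz}.
Hoefer, Jadach, Gluza and Jegerlehner~\cite{Hoefer} proposed a fully
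differential fit of the FSR form factors. They pointed out that terms with
simultaneous ISR and FSR cannot be fitted in this way, and must be modelled or
included by iteration. The obstacle is that unobserved photons leave the
virtual photon with an unknown momentum and polarization.

This note shows that neither needs to be known. Every LO projector that is
symmetric in the two beams extends to a weight which cancels the FSR background
to all orders. Two ideas are borrowed. Energy weights that are insensitive to
the velocity of a scalar or unpolarized parent were introduced
in~\cite{Kawabata}. The Lorentz invariance of suitable integrals of homogeneous
functions on the light cone, which underlies the proof, is
classical~\cite{Gelfand}.

\medskip

Consider $e^+(p_1)\,e^-(p_2)\to\gamma(k)+{\rm hadrons}$, accompanied by any
unobserved particles. The observed hadrons, at least two, have momenta $q_i$,
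and $Q=\sum q_i$. Let $\xi$ denote the Lorentz invariants of $k$ and the $q_i$,
among them $Q^2$ and the visible mass squared $M^2=(Q+k)^2$. Throughout we
require $M\ge M_0$, with $M_0^2$ above the range of $Q^2$ under study, so that
the tagged photon is hard.

In the centre-of-mass system (cms) write $k=\omega n$, with $n=(1,\hat n)$. The
hadrons define a unit vector $\hat e$ perpendicular to $\hat n$ through
\begin{equation}
e^\mu=\frac{q_1^\mu}{q_1\cdot k}-\frac{Q^\mu}{Q\cdot k}~,\qquad
e-e^0n=\sqrt{-e^2}\;(0,\hat e)~.
\end{equation}
Here $e\cdot k=0$, and $e^2<0$ outside a set of measure zero. Let $O$ be the
rotation matrix with columns $\hat e$, $\hat n\times\hat e$, $\hat n$. In these
axes the direction $\hat p$ of the beam $p_1$ is
\begin{equation}
b=O^T\hat p=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta)~,
\end{equation}
where $\theta$ is the polar angle of the photon. The last ingredient is the
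Doppler factor
\begin{equation}
D=\frac{Q\cdot k}{\sqrt s\,\omega}=\frac{Q^0-\vec Q\cdot\hat n}{\sqrt s}~.
\end{equation}
It equals $1-r\cdot n/\sqrt s$, where $r$ is the missing momentum. Hence
$0<D\le1$, and $D=1$ when nothing is missing. Neither $D$ nor $b$ involves the
photon energy. Each event, or each candidate photon if there are several,
receives the weight
\begin{equation}
w=D^4\,u(b;\xi)~,
\label{w}
\end{equation}
where $u$ is any bounded function such that, for every $\xi$,
\begin{equation}
u(-b)=u(b)~,\qquad \int d\Omega_b\;u(b)\,b_ib_j=0\qquad(i,j=1,2,3)~.
\label{null}
\end{equation}
Since $b_ib_i=1$, such a $u$ is orthogonal to all polynomials in $b$ of degree
three or less. Any cut on $\xi$ can be absorbed in $u$. The detector acceptance
is treated below.

The background to be removed consists of all processes in which the tagged
photon and the observed hadrons belong to a state $X$ created by a single
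virtual photon of momentum $q$:
\begin{equation}
d\sigma_B=d^4q\;L_{\mu\nu}(q;p_1,p_2)\;H^{\mu\nu}(X)\;d\Phi(q;X)~.
\label{B}
\end{equation}
The tensor $L$ is arbitrary. It contains the photon propagators and all real
and virtual corrections on the side of the beams. The tensor $H$, summed over
spins, is only assumed to be Lorentz covariant and conserved. Infrared
divergences are regulated covariantly, by a mass for the virtual and unobserved
photons. Equation~(\ref{B}) covers FSR with any number of further photons, the
decays $\phi\to f_0\gamma$ and $\rho\pi\to\pi^+\pi^-\gamma$, photons from
$\pi^0$ decays in resonant or continuum events, and $\tau$ pairs. Each may be
preceded by ISR of any energy and angle.

The main result is that \emph{for every weight (\ref{w}), (\ref{null}) and for
all $L$ and $H$,}
\begin{equation}
\int w\;d\sigma_B=0~.
\label{main}
\end{equation}

To prove it, fix $q$ and set $U=q/\sqrt{q^2}$. We integrate first over the
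rigid rotations of $X$ in the rest frame of $q$. They preserve the phase space
measure, the invariants $\xi$, and $\omega^*=k\cdot U=\omega\,(n\cdot U)$. With
$e_1=(0,\hat e)$ and $e_2=(0,\hat n\times\hat e)$, define
\begin{equation}
E_a=e_a-\frac{e_a\cdot U}{\omega^*}\,k\quad(a=1,2)~,\qquad
E_3=\frac{k}{\omega^*}-U~.
\end{equation}
These vectors are orthonormal and orthogonal to $U$. They are the axes that the
construction of $O$ gives in the rest frame of $q$, and so they rotate rigidly
with $X$. By covariance and current conservation,
$H^{\mu\nu}=H_{ij}E_i^\mu E_j^\nu$, where the $H_{ij}$ do not change under the
rotations.

The invariant measure on the rotations is $dO^*=d\Omega^*d\psi^*$. Here
$\Omega^*$ is the photon direction in the rest frame of $q$, and $\psi^*$ is
the azimuth of $E_1$ around it. We change variables to the corresponding cms
angles, with $dO=d\Omega\,d\psi$; the map is one to one. Aberration gives
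$\omega^{*2}d\Omega^*=\omega^2d\Omega$. At fixed $\hat n$ the map $e_a\to E_a$
is an isometry, so $d\psi^*=d\psi$. Therefore
\begin{equation}
dO^*=\frac{dO}{(n\cdot U)^2}~,\qquad
D=\frac{Q\cdot k}{\sqrt s\,\omega^*}\;(n\cdot U)~.
\end{equation}
Up to a factor that is constant under the rotations, the integral is
\begin{equation}
L_{\mu\nu}H_{ij}\int dO\;u(b)\;\big[(n\cdot U)E_i^\mu\big]\,
\big[(n\cdot U)E_j^\nu\big]~.
\label{orbit}
\end{equation}
The brackets are
\begin{equation}
(n\cdot U)E_3^\mu=n^\mu-(n\cdot U)U^\mu~,\qquad
(n\cdot U)E_a^\mu=(e_a^\mu n^\nu-n^\mu e_a^\nu)\,U_\nu~.
\end{equation}
The components of the antisymmetric tensor in the second expression are, up to
signs, those of $\vec e_a$ and $\vec e_a\times\hat n$. These vectors are again,
up to signs, columns of $O$. Each bracket is thus a polynomial of first degree
in the entries of $O$, and their product is of second degree.

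With the third cms axis along $\hat p$, the rows of $O$ form an orthonormal
triad $a,a',b$. The measure $dO$ is $d\Omega_b$ times the uniform measure on
rotations of $a,a'$ around $b$. The averages over the latter are
\begin{equation}
\langle a_i\rangle=\langle a'_i\rangle=0~,\quad
\langle a_ia_j\rangle=\langle a'_ia'_j\rangle=\tfrac12(\delta_{ij}-b_ib_j)~,\quad
\langle a_ia'_j\rangle=\tfrac12\epsilon_{ijl}b_l~.
\end{equation}
What remains of (\ref{orbit}) is the integral of $u$ against a polynomial of
second degree in $b$, which vanishes by (\ref{null}). This proves (\ref{main}),
separately for each $q$ and each internal configuration of $X$.

\medskip

No generality has been lost at LO. There FSR is proportional to
$H_{ij}(\delta_{ij}-b_ib_j)$, and positive matrices span all symmetric ones. An
even weight that cancels FSR for every positive $H$ must therefore satisfy
(\ref{null}). Since $D=1$ at LO, the extension to all orders costs no
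statistics at that order.

The power of $D$ is almost unique. The proof also works for $D^5$: the
polynomial is then of third degree, and so is its average around $b$. To
exclude other powers, take $u=u(c)$ with $c=\cos\theta$. Take also a source
distributed as $1+\cos^2\theta^*$, such as $\phi\to f_0\gamma$, which collinear
ISR has set in motion along the beam with velocity $\beta$. Its contribution
with the weight $D^pu$ is proportional to
\begin{multline}
\int dc\;u(c)\Big[(1-\beta c)^{p-2}+(c-\beta)^2(1-\beta c)^{p-4}\Big]\\
=\frac{(p-4)(p-5)}{2}\,\beta^2\int dc\;u(c)\,c^4+{\cal O}(\beta^4)~.
\end{multline}
Thus only $p=4$ and $p=5$ work for every $u$. In particular the plain LO
projector, $p=0$, lets FSR through.

The tag is also necessary. If the weight depends on the hadrons alone, the ISR
signal is itself of the form (\ref{B}), with $X$ the hadronic system. A weight
that cancels all such terms then cancels the signal too.

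\medskip

We turn to the complete annihilation cross section, in QED with unpolarized
beams. In a cut diagram for the squared amplitude, call \emph{links} a smallest
set of photon lines, real or virtual, whose removal separates the beam lines
from the observed hadrons. There is at least one on each side of the cut. A
diagram with two links is either of the form (\ref{B}), or has the tagged
photon on the side of the beams. The diagrams of the second kind make up the
radiative return signal, $\sigma^{\rm ISR}$.

Diagrams with an odd number of links cancel by the usual charge conjugation
argument. By Furry's theorem, every loop on the side of the beams has an even
number of photon legs once unobserved particles are summed over. The beam lines
therefore carry an odd number of vertices. Reversing these lines shows that the
sum of such diagrams is odd under $p_1\leftrightarrow p_2$. The weight is even,
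because the exchange only sends $b$ to $-b$. The weighted integral is thus odd,
but it depends on the beams only through $s$, and so it vanishes. Together with
(\ref{main}) this gives, \emph{to all orders in $\alpha$,}
\begin{equation}
\sigma_w\equiv\int w\,d\sigma=\sigma_w^{\rm ISR}+\sigma_w^{(\ge4)}~,
\label{split}
\end{equation}
\emph{where the last term contains only diagrams with four or more links.}

Each link costs a factor $\alpha$. The last term therefore starts at
$\alpha^4$, one order beyond the signal. For $\pi^+\pi^-\gamma$ at NLO it
consists of the charge-even corrections to the ISR--FSR interference, classes
(E) and (F) of~\cite{Czyz}. The LO FSR and its corrections, classes (C) and
(D), have disappeared.

\medskip

It remains to show that the signal survives and determines $R$. Let $\chi$
denote the configuration of the hadrons in their rest frame, referred to the
axes $\hat e$, $\hat n\times\hat e$, $\hat n$, so that $\xi=(Q^2,M^2,\chi)$.
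Let $h_{ij}(Q^2,\chi)$ be the real part of the hadronic tensor in those axes.
It is normalized to $\int d\chi\,h_{ii}=R(Q^2)$, the ratio for the channel
considered, vacuum polarization included. The variables $\chi$ include the
direction of the photon relative to the hadrons, so isotropy gives
$\int d\chi\,(h_{11}+h_{22})=\frac23R$.

For photons at finite angle the electron mass can be neglected. The known LO
leptonic tensor~\cite{Kuhn} then gives, with $z=Q^2/s$,
\begin{equation}
Q^2\frac{d\sigma^{\rm ISR}}{dQ^2\,d\chi\,d\Omega_b}
=\frac{4\alpha^3}{3s}\,\frac{N(b)}{2\pi(1-z)(1-b_3^2)}~,\quad
N=\frac{6Q^2}{s^2}\sum_{a=1,2}\big(\varepsilon_a^2\,\delta_{ij}-p_{ai}p_{aj}\big)h_{ij}~.
\label{born}
\end{equation}
Here $(\varepsilon_a,\vec p_a)$ are the beam momenta in the hadronic rest
frame, with
\[
\varepsilon_1^2+\varepsilon_2^2=\frac{s^2}{8Q^2}\big[(1+z)^2+(1-z)^2b_3^2\big]~.
\]
Integration over $\chi$ and $\phi$ reproduces the photon distribution
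of~\cite{Binner},
\begin{equation}
Q^2\frac{d\sigma^{\rm ISR}}{dQ^2\,dc}=\frac{4\alpha^3}{3s}\,R(Q^2)
\left[\frac{1+z^2}{1-z}\,\frac1{1-c^2}-\frac{1-z}{2}\right]~.
\label{incl}
\end{equation}
The momenta $p_a$ are obtained from $\frac12\sqrt s\,(1,\pm b)$ by a fixed
boost along the third axis. Hence $N$ is a quadratic form in $b$. At the poles
$b=(0,0,\pm1)$ it takes the value
\begin{equation}
N_0=\tfrac32(1+z^2)(h_{11}+h_{22})~,\qquad \int d\chi\,N_0=(1+z^2)\,R(Q^2)~.
\label{pole}
\end{equation}
We therefore supplement (\ref{null}) by the conditions
\begin{equation}
\int d\Omega_b\;u(b)\,\frac{b_ib_j}{1-b_3^2}=2\pi\,\delta_{i3}\delta_{j3}~.
\label{norm}
\end{equation}
They make the integral of $uN/(1-b_3^2)$ equal to $2\pi N_0$, whatever the
tensor $h_{ij}$.

The leading logarithms $[\alpha\ln(s/m_e^2)]^n$ are obtained by folding the
complete LO cross section, at momenta $x_1p_1$ and $x_2p_2$, with the electron
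structure functions $f(x_1)f(x_2)$~\cite{Kuraev,Binner}. \emph{In this
approximation, for any channel and any $u$ obeying (\ref{null}) and
(\ref{norm}) for $M\ge M_0$,}
\begin{equation}
Q^2\frac{d\sigma_w}{dQ^2}=\frac{4\alpha^3}{3}\,R(Q^2)
\int\limits_{s'\ge M_0^2}\!dx_1dx_2\,f(x_1)f(x_2)\;
\frac{x_1^4+x_2^4}{2}\;\frac{s'^2+Q^4}{s'^2\,(s'-Q^2)}~,
\label{LL}
\end{equation}
\emph{where $s'=x_1x_2s$.} The right-hand side depends neither on the FSR
amplitude, nor on the angular acceptance, nor on the distribution of the
hadrons.

Indeed, FSR drops out by (\ref{main}), and the interference by the symmetry of
$f(x_1)f(x_2)$. For ISR we use (\ref{born}) with $s'$ in place of $s$, and with
the beam direction $b'$ in the rest frame of $x_1p_1+x_2p_2$ in place of $b$. A
boost along the beam leaves $\phi$ unchanged and shifts the rapidity of the
photon. Hence $d\Omega_{b'}/(1-b_3'^2)=d\Omega_b/(1-b_3^2)$, and
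\begin{align}
D&=\tfrac12\big[x_1(1-b_3)+x_2(1+b_3)\big]~,\nonumber\\
D\,b'&=\Big(\sqrt{x_1x_2}\,b_1,\ \sqrt{x_1x_2}\,b_2,\
\tfrac12\big[x_2(1+b_3)-x_1(1-b_3)\big]\Big)~.
\end{align}
It follows that $\tilde N=D^2N(b')$ is a polynomial of second degree in $b$.
The other two powers of $D$ can be written as
\begin{equation}
D^2=\ell-\tfrac14(x_1-x_2)^2(1-b_3^2)~,\qquad
\ell=\tfrac12\big[x_1^2(1-b_3)+x_2^2(1+b_3)\big]~.
\end{equation}
In $\int d\Omega_b\,u\,D^2\tilde N/(1-b_3^2)$ the term proportional to
$1-b_3^2$ vanishes by (\ref{null}). In the other term only the even part of the
cubic polynomial $\ell\tilde N$ contributes, and on the sphere this is a
quadratic form. By (\ref{norm}) the integral is $2\pi$ times the mean of
$\ell\tilde N$ over the two poles, that is $\pi(x_1^4+x_2^4)N_0$.
Equation~(\ref{pole}) then gives (\ref{LL}).

\medskip

\emph{A function $u$ with these properties exists on any open set $A=-A$ of
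directions $b$ that stays away from the poles.} The conditions (\ref{null}) and
(\ref{norm}) involve eleven functions $f_0,\dots,f_{10}$. The first five are
\[
\frac{b_3^2}{1-b_3^2}~,\quad\frac{b_1b_3}{1-b_3^2}~,\quad
\frac{b_2b_3}{1-b_3^2}~,\quad\frac{b_1b_2}{1-b_3^2}~,\quad
\frac{b_1^2-b_2^2}{1-b_3^2}~,
\]
and the others are the six monomials $b_ib_j$. The conditions read
$\int d\Omega_b\,uf_m=2\pi\delta_{m0}$.

These functions are linearly independent on $A$. A combination that vanishes on
$A$ vanishes everywhere, by analyticity. For $\theta\to0$ the first five behave
as $\theta^{-2}$, $\theta^{-1}\cos\phi$, $\theta^{-1}\sin\phi$,
$\frac12\sin2\phi$ and $\cos2\phi$, while the monomials are continuous. The
first five coefficients must therefore be zero, and then so must the rest.
Consequently, for any even function $\rho$ bounded between positive constants,
the matrix $G$ below is invertible, and
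\begin{equation}
u=\frac{2\pi}{\rho}\sum_m(G^{-1})_{0m}\,f_m\quad\hbox{on }A~,\qquad
G_{mn}=\int_Ad\Omega_b\,\frac{f_mf_n}{\rho}~,
\label{opt}
\end{equation}
with $u=0$ elsewhere, is a solution.

Any other solution on $A$ differs from (\ref{opt}) by a function $v$ orthogonal
to all the $f_m$, so that $\int d\Omega_b\,\rho\,uv=0$. If $\rho$ is the
symmetrized LO event density, (\ref{opt}) thus has the least variance
$\int d\Omega_b\,\rho\,u^2$, as in the method of optimal
observables~\cite{Atwood}. A wrong guess for $\rho$ increases the statistical
error but introduces no bias.

This freedom takes care of the detector, which must see the events with
$w\neq0$. The rapidity $y$ of $Q+k$ in the cms satisfies $Me^y\le\sqrt s$, so
that $y\le Y=\ln(\sqrt s/M_0)$. Compare an event with the reference event that
has the same $\xi$ and $O$, but has $Q+k$ at rest. A boost changes the angle
$\vartheta$ between a particle of velocity $v$ and the boost axis at the rate
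$|d\vartheta/dy|=\sin\vartheta/v$. It preserves the angle between $\hat e$ and
the plane that contains the photon and that axis. The boost to the rest frame
of $Q+k$ therefore turns the axes $O$ by at most $Y$. It turns a hadron of
velocity $\tanh\eta$ in that frame, with $\eta>Y$, by at most
$Y\coth(\eta-Y)$. The direction of this hadron in the two events thus differs
by at most
\begin{equation}
Y\,\big[1+\coth(\eta-Y)\big]~,
\end{equation}
and its $\eta$ by at most $Y$.

It suffices to choose for $A(\xi)$ directions $\pm b$ for which the reference
event is accepted with these margins. Known efficiencies inside this region are
corrected by dividing $w$ by them. For $\pi^+\pi^-\gamma$ with both pions above
the momentum threshold, $A$ is not empty in any barrel detector once $Y$ is
small, because $b=(0,\pm1,0)$ puts all three particles at $90^\circ$.

If only some configurations $\chi$ can be used, $R$ in (\ref{LL}) is replaced
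by $\frac32\int d\chi\,(h_{11}+h_{22})$ over those configurations. For two
pions this is the known fraction
$\frac34\int d\cos\theta_\pi\,\sin^2\theta_\pi$ of $R$, where $\theta_\pi$ is
the angle between a pion and the photon in the rest frame of the pair.

\medskip

The weight is particularly simple when the only angular restriction is
$|\cos\theta|<c_0$. This is a good approximation when the hadrons recoil in a
narrow cone, as they do at small $Q^2$ at a $B$-factory. Let $P_n$ and
${\cal Q}_n$ be the Legendre functions of the first and second kind, and let
$x=1/c_0$. Then one can take
\begin{equation}
w=\left(\frac{Q^0-\vec Q\cdot\hat n}{\sqrt s}\right)^{4}
\frac{P_4(\cos\theta/c_0)}{2\,{\cal Q}_4(x)}~,\qquad|\cos\theta|<c_0~.
\label{P4}
\end{equation}
Conditions (\ref{null}) and (\ref{norm}) follow from the orthogonality of the
$P_n$ and from the first of the identities
\begin{equation}
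\int_{-c_0}^{c_0}\!dc\,\frac{P_4(c/c_0)}{1-c^2}=2{\cal Q}_4(x)~,\qquad
\int_{-c_0}^{c_0}\!dc\,\frac{P_4^2(c/c_0)}{1-c^2}=2P_4(x){\cal Q}_4(x)~.
\end{equation}
Both come from Neumann's formula
$2{\cal Q}_n(x)=\int_{-1}^1dt\,P_n(t)/(x-t)$. For the second, note that
$[P_4(t)-P_4(x)]/(x-t)$ is a cubic in $t$, and so is orthogonal to $P_4$.

The statistical cost at LO follows at once for a sample dominated by ISR. By
(\ref{incl}) the event density is $\rho\propto1/(1-c^2)-\lambda$, with
$0\le\lambda\le\frac12$. The constant $\lambda$ does not affect $\int u\rho$,
and it lowers both $\int u^2\rho$ and $\int\rho$. The weighted sum therefore
has the relative error of a plain count made with a fraction ${\cal F}$ of the
events, where
\begin{equation}
{\cal F}=\frac{(\int dc\,u\rho)^2}{\int dc\,u^2\rho\;\int dc\,\rho}
\;\ge\;\frac{{\cal Q}_4(x)}{P_4(x)\,{\cal Q}_0(x)}
=1-\frac{35x^3/8-55x/24}{P_4(x)\,{\cal Q}_0(x)}~.
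\end{equation}
For $\lambda\to0$ this is an equality and (\ref{P4}) is the optimal weight. For
minimal photon angles of $5^\circ$, $10^\circ$ and $20^\circ$ the bound is
$0.35$, $0.20$ and $0.06$, so the statistical error grows by a factor between
about $1.7$ and $4$. For $50^\circ$ the bound is only $4\times10^{-4}$. The
method is thus suited to large samples with a wide photon acceptance.
Background events cancel in the mean but add to the variance.

\medskip

Some limitations should be kept in mind. The term $\sigma_w^{(\ge4)}$ in
(\ref{split}) is not cancelled, and no bound on it is claimed here. For two
pions it can be evaluated with the calculations
of~\cite{GVMD,Pavia,Fang}, as can the corrections to (\ref{LL}) beyond the
leading logarithms. The signal $\sigma_w^{\rm ISR}$ includes the radiative
return to states with unobserved particles, such as $\pi^+\pi^-(\gamma)$, and
its conversion into the photon-inclusive $R$ proceeds as in~\cite{Czyz}.
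Finally, the cut on $M$ must take the place of kinematic fits and of vetoes on
additional photons, which are not functions of $\xi$, and resolution effects
have to be corrected separately. No simulation is reported here. Within these
limits the FSR background, with all its separate initial- and final-state
corrections, no longer has to be modelled. A comparison of the weighted and the
conventional determination of $R$ on the same data would test that subtraction
directly.

\end{document}
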